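\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\Cbb{\mathbb{C}}
\def\Pbb{\mathbb{P}}
\def\Qbb{\mathbb{Q}}
\def\Scal{\mathcal{S}}
\def\Ucal{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\ddc}{dd^c}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Sa}{\Sigma^{\mathrm{aff}}}
\newcommand{\Spoly}{\Sigma^{\mathrm{poly}}}

\begin{document}

\title[Short proofs of measure rigidity]{Short proofs of measure rigidity for regular polynomial endomorphisms}
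\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Yugang Zhang's two main theorems on regular polynomial
endomorphisms of $\Cbb^k$ that share an equilibrium measure. The
classification of such maps with linearly related leading parts follows from
one orthogonality relation. Generic rigidity follows from a deck
transformation near infinity and Bertini's theorem. The argument is the same
for all dimensions and degrees, and it shows that a general map shares its
measure only with its iterates, which Zhang proved for $k=2$. We use no stable
manifolds, laminar currents or classification of generic stabilizers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

To what extent does the equilibrium measure $\mu_f$ of a polynomial map $f$
determine $f$? In one variable, Beardon~\cite{Beardon} showed that two
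polynomials of equal degree have the same measure exactly when they differ by
an affine symmetry of the Julia set $J_f=\supp\mu_f$; see also
Baker--Eremenko~\cite{BakerEremenko}. For general rational maps, the question
was answered by Ye~\cite{Ye} and Pakovich~\cite{Pak25,Pak26}.

Zhang~\cite{Zhang} recently obtained analogues of both results for regular
polynomial endomorphisms of $\Cbb^k$, with applications to semigroups,
centralizers and arithmetic dynamics. The proofs in~\cite{Zhang}, which are the
only ones we know, show first that maps with the same measure have the same
Pesin stable manifolds at infinity. This uses the laminar structure of Green
currents found by Bedford--Jonsson~\cite{BJ} and the exponential estimates of
Dinh--Nguy\^en--Sibony~\cite{DNS}. For $k\geq3$, generic rigidity then requires
the study of an incidence scheme in a Grassmannian and the Guralnick--Lawther
classification of generic stabilizers~\cite{GL}. For $k=2$ it relies on
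Pakovich's theorems. Quadratic maps of $\Cbb^2$ and of $\Cbb^3$ each need a
further argument.

The purpose of this paper is to prove both theorems directly from the basic
properties of Green functions.

\subsection{Main results}

Let $k\geq2$ and $d\geq2$. For a polynomial map $p:\Cbb^k\to\Cbb^k$ of degree
$e\geq1$, let $p_h$ be its homogeneous part of degree $e$. We call $p$
\emph{regular}, and write $p\in\Poly^k_e$, if $p_h$ vanishes only at the
origin. Thus $\Poly^k_1$ is the affine group. For $f\in\Poly^k_d$, put
\[
   \Sa_f:=\{\sigma\in\Poly^k_1\mid\sigma(J_f)=J_f\},
   \qquad
   \Spoly_f:=\bigcup_{e\geq2}\{g\in\Poly^k_e\mid\mu_g=\mu_f\}.
\]

\begin{thm}[Zhang {\cite[Theorem~1.2]{Zhang}}]\label{thm:main}
Let $f,g\in\Poly^k_d$ satisfy $g_h=A\circ f_h$ with
$A\in\operatorname{GL}_k(\Cbb)$. Then $\mu_f=\mu_g$ if and only if
$g=\sigma\circ f$ for some $\sigma\in\Sa_f$ with linear part $A$.
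\end{thm}

\begin{thm}\label{thm:generic}
For all $f$ in a Zariski dense open subset $\Ucal_{d,k}$ of $\Poly^k_d$ defined
over $\Qbb$, we have
\[
   \Spoly_f=\{f^n\mid n\geq1\}
   \qquad\text{and}\qquad
   \Sa_f=\{\id\}.
\]
In particular, $f$ is the only element of $\Poly^k_d$ with equilibrium measure
$\mu_f$.
\end{thm}

Theorem~\ref{thm:generic} contains \cite[Theorem~1.3]{Zhang}, which consists of
the last assertion for all $k$ and the description of $\Spoly_f$ for $k=2$. For
$k\geq3$ that description appears to be new. Maps commuting with an iterate of
a general $f$ were determined in \cite[Theorem~C]{ZhangCentralizer}.

We deduce Theorem~\ref{thm:generic} from an explicit criterion. For a regular
map $p$, let $V_p\subset\Cbb^k$ be its set of critical values, and put
\[
   X_p:=\{(x,x')\in\Cbb^k\times\Cbb^k\mid x\neq x',\ p(x)=p(x')\}.
\]
When $\deg p\geq2$, the set $X_p$ has dimension $k$, and $V_p$ is a
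hypersurface, whose degree we count without multiplicities. Let
$b_f:=\int z\,d\mu_f(z)$ be the barycenter of $\mu_f$.

\begin{thm}\label{thm:criterion}
Suppose that $f\in\Poly^k_d$ satisfies the following conditions:
\begin{enumerate}
\item[(R1)] $X_f$ is irreducible;
\item[(R2)] no affine hyperplane contains $\{f^n(b_f)\mid n\geq0\}$;
\item[(R3)] $\deg V_{f^n}>2k$ for some $n\geq1$.
\end{enumerate}
Then $\Spoly_f=\{f^n\mid n\geq1\}$ and $\Sa_f=\{\id\}$.
\end{thm}

\subsection{Strategy of the proofs}

For Theorem~\ref{thm:main}, we observe that the components of $f-b_f$ are
orthogonal in $L^2(\mu_f)$ to all polynomials of degree less than $d$. Hence
$\mu_f$ and $f_h$ determine $f$. In one variable this orthogonality is due to
Barnsley--Geronimo--Harrington~\cite{BGH}. The closest earlier rigidity
argument is that of Ostrovskii--Pakovitch--Zaidenberg~\cite{OPZ} and
Pakovich~\cite{Pak08}, which recovers Beardon's theorem from averaging over
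fibers and the uniqueness of polynomials of least deviation; see
Bloom--Calvi~\cite{BloomCalvi} for such polynomials in several variables. We
replace the uniform norm by the $L^2$ norm, for which uniqueness holds in every
dimension.

The proof of Theorem~\ref{thm:generic} has three steps. Let
$g\in\Sa_f\cup\Spoly_f$.

\smallskip
\noindent\textit{Step 1: A common deck transformation.}
Near a general point at infinity, $f$ has a local deck transformation
asymptotic to $z\mapsto\zeta z$, where $\zeta=\exp(2\pi i/d)$. If $d$ divides
$\deg g$, then $g$ has one too. Both preserve the Green function, and we show
that this forces them to coincide. In one variable they are rotations in the
B\"ottcher coordinate, whose use is classical; see \cite{BakerEremenko,Dinh}.
In place of that coordinate we use an iteration argument in the spirit of
H.~Cartan's uniqueness theorem. The idea that symmetries tending to the
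identity produce a flow appears in Levin~\cite{Levin} and
Dinh--Sibony~\cite{DS02}.

\smallskip
\noindent\textit{Step 2: Factorization.}
Under (R1), Step~1 shows that $g$ factors through $f$ whenever $d$ divides
$\deg g$. Irreducibility of fiber products plays a similar role in
\cite{Ye,Pak25,ZhangCentralizer}. For arbitrary $g$ we get
$f\circ g=g_1\circ f$, a relation also exploited, for affine $g$, in
\cite[\S7]{Zhang}. Then (R2) excludes nontrivial affine maps, and (R3) excludes
the other degrees not divisible by $d$. The latter point is a ramification
count of the kind familiar from the theory of commuting
maps~\cite{Ritt,Eremenko,DS02}.

\smallskip
\noindent\textit{Step 3: Genericity.}
Condition (R1) holds for general $f$ by Bertini's theorem. Each of (R2) and
(R3) is checked on one example.

\subsection*{Conventions and organization of the paper}

We often write $fg$ for the composition of two maps. \emph{General} means
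outside a proper Zariski closed subset. We put $\Jac p:=\det Dp$.

Section~\ref{sect:basic} lists the classical facts we need, and
Section~\ref{sect:orth} proves Theorem~\ref{thm:main}. Steps~1, 2 and~3 are the
subjects of Sections~\ref{sect:deck}, \ref{sect:factor} and~\ref{sect:generic}.
No result of \cite{Zhang} or \cite{ZhangCentralizer} is used.

\section{Regular polynomial endomorphisms and fiber averages}\label{sect:basic}

A polynomial map $p$ belongs to $\Poly^k_e$ if and only if
$\|p(z)\|\asymp\|z\|^e$ as $z\to\infty$. It is then a branched covering of
$\Cbb^k$ of degree $e^k$; in particular it is finite, open and surjective.
Compositions of regular maps are regular, and degrees multiply.

Let $f\in\Poly^k_d$. Its Green function and equilibrium measure are
\[
   G_f:=\lim_{n\to\infty}d^{-n}\log^+\|f^n\|,
   \qquad
   \mu_f:=(\ddc G_f)^k.
\]
We use the same definitions for $f_h\in\Poly^k_d$. For a continuous function
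$\varphi$ on $\Cbb^k$, the fiber average
\[
   \Lambda_f\varphi(y):=d^{-k}\sum_{f(x)=y}\varphi(x),
\]
taken with multiplicities, is again continuous.

\begin{prop}\label{prop:classical}
The following classical properties hold.
\begin{enumerate}
\item $G_f$ is continuous and plurisubharmonic. It is the only function $u$
such that $u\circ f=d\cdot u$ and $u-\log^+\|z\|$ is bounded.
\item $\mu_f$ is a compactly supported probability measure that gives no mass
to pluripolar sets. It satisfies $f_*\mu_f=\mu_f$ and
$\int\varphi\,d\mu_f=\int\Lambda_f\varphi\,d\mu_f$.
\item $G_f$ is the supremum of the plurisubharmonic functions $u$ on $\Cbb^k$
such that $u\leq0$ on $J_f$ and $u\leq\log^+\|z\|+O(1)$.
\item As $t\to0$ in $\Cbb^*$, the functions
\[
   G_{f,t}(z):=\max\{G_f(z/t)+\log|t|,\,0\}
\]
converge to $G_{f_h}$ locally uniformly on $\Cbb^k\setminus\{0\}$.
\end{enumerate}
\end{prop}

See \cite{BJ,DSbook,Klimek}. Item (3) combines the fact that $G_f$ is the
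extremal function of the filled Julia set with the fact that $J_f$ is the
Shilov boundary of that set~\cite{BT}. Item (4) restates the usual expansion
$G_f(z)=\lim_nd^{-n}\log\|f_h^n(z)\|+o(1)$ as $z\to\infty$.

It is convenient to work with the semigroup
\[
   \Scal_f:=\bigcup_{e\geq1}\{g\in\Poly^k_e\mid G_f\circ g=e\,G_f\}.
\]

\begin{cor}\label{cor:semigroup}
We have $\Scal_f=\Sa_f\cup\Spoly_f$.
\end{cor}

\begin{proof}
By (3), an affine automorphism preserves $J_f$ if and only if it preserves
$G_f$. If $\deg g\geq2$, then $\mu_g=\mu_f$ is equivalent to $G_g=G_f$ by (3),
hence to $g\in\Scal_f$ by (1).
\end{proof}

\begin{lem}\label{lem:average}
If $Q$ is a polynomial, then $\Lambda_fQ$ is a polynomial of degree at most
$(\deg Q)/d$. In particular, it is constant when $\deg Q<d$.
\end{lem}

\begin{proof}
The function $\Lambda_fQ$ is continuous, and holomorphic outside $V_f$, so it
is entire. Since $\|f(x)\|\asymp\|x\|^d$, it is $O(\|y\|^{(\deg Q)/d})$ at
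infinity. Liouville's theorem concludes.
\end{proof}

\section{Orthogonality and measure rigidity}\label{sect:orth}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mu_f=\mu_g=:\mu$, and let $b$ be the barycenter of $\mu$. If $Q$
is a polynomial of degree less than $d$, then $\Lambda_fQ$ is constant by
Lemma~\ref{lem:average}. Proposition~\ref{prop:classical}(2) therefore gives
\[
   \int(f-b)\,\overline{Q}\,d\mu
   =\int(y-b)\,\overline{\Lambda_fQ}\,d\mu(y)=0.
\]
The same holds for $g$. So the components of
\[
   R:=(g-b)-A(f-b)
\]
are orthogonal to all polynomials of degree less than $d$. They have degree
less than $d$ themselves, because $g_h=Af_h$. Hence $\int\|R\|^2\,d\mu=0$, and
$R\equiv0$ since $\mu$ gives no mass to hypersurfaces. Thus $g=\sigma f$ with
$\sigma(z):=A(z-b)+b$. Finally $\sigma_*\mu=\sigma_*f_*\mu=g_*\mu=\mu$, so
$\sigma(J_f)=J_f$.

Conversely, if $\sigma\in\Sa_f$, then $\sigma f$ lies in the semigroup
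$\Scal_f$, and $\mu_{\sigma f}=\mu_f$ by Corollary~\ref{cor:semigroup}.
\end{proof}

\section{Deck transformations near infinity}\label{sect:deck}

Fix $f\in\Poly^k_d$, and abbreviate $G_t:=G_{f,t}$ for $t\ne0$. Note that
$0\notin J_{f_h}$, since $G_{f_h}$ vanishes near the origin.

\begin{lem}\label{lem:cartan}
Let $a\in J_{f_h}$, and let $\phi_t(z)\in\Cbb^k$ be holomorphic in $(z,t)$ near
$(a,0)$. If $\phi_0=\id$ and $G_t\circ\phi_t=G_t$ for $t\neq0$, then
$\phi_t=\id$ for all small $t$.
\end{lem}

\begin{proof}
Otherwise $\phi_t(z)=z+t^mv(z)+O(t^{m+1})$, where $m\geq1$ and $v\not\equiv0$
is a holomorphic vector field on a ball around $a$. Since $\mu_{f_h}$ gives no
mass to $\{v=0\}$, we may move $a$ slightly within $J_{f_h}$ so that
$v(a)\neq0$. Choose holomorphic coordinates $w$ centered at $a$ in which $v$ is
the constant field $\mathbf e=(1,0,\ldots,0)$. There are $r,C>0$ such that, for
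small $t$,
\[
   \|\phi_t(w)-w-t^m\mathbf e\|\leq C|t|^{m+1}
   \qquad\text{whenever }\|w\|\leq3r.
\]

Let $\|w\|<r$ and $0<|s|<r$, and choose $t_n$ with $t_n^m=s/n$. For large $n$,
induction on $j\leq n$ shows that the iterates $\phi_{t_n}^j(w)$ stay in the
ball of radius $3r$ and satisfy
\[
   \Bigl\|\phi_{t_n}^j(w)-w-\frac{j}{n}s\mathbf e\Bigr\|
   \leq Cj|t_n|^{m+1}\leq Cr|t_n|.
\]
Hence $\phi_{t_n}^n(w)\to w+s\mathbf e$. By
Proposition~\ref{prop:classical}(4), we may pass to the limit in
$G_{t_n}(\phi_{t_n}^n(w))=G_{t_n}(w)$ and obtain
\[
   G_{f_h}(w+s\mathbf e)=G_{f_h}(w).
\]
Near $a$, the function $G_{f_h}$ thus depends on only $k-1$ of the coordinates,
so $(\ddc G_{f_h})^k=0$ there. This contradicts $a\in J_{f_h}$.
\end{proof}

\begin{prop}\label{prop:deck}
If $g\in\Scal_f$ and $d$ divides $\deg g$, then $\dim(X_f\cap X_g)=k$.
\end{prop}

\begin{proof}
Put $\zeta:=\exp(2\pi i/d)$. As $\mu_{f_h}$ gives no mass to hypersurfaces,
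some $a\in J_{f_h}$ is critical for neither $f_h$ nor $g_h$.

Let $p\in\{f,g\}$. The map $\widehat p(z,t):=t^{\deg p}p(z/t)$ is polynomial,
and $\widehat p(z,0)=p_h(z)$. The implicit function theorem gives a map
$\alpha^p_t(z)$, holomorphic in $(z,t)$ near $(a,0)$, such that
\[
   \alpha^p_0=\id
   \qquad\text{and}\qquad
   \widehat p\bigl(\alpha^p_t(z),\zeta t\bigr)=\widehat p(z,t).
\]
Since $\zeta^{\deg p}=1$, for $t\neq0$ this reads
\begin{equation}\label{eq:deck}
   p\Bigl(\frac{\alpha^p_t(z)}{\zeta t}\Bigr)=p\Bigl(\frac zt\Bigr).
\end{equation}
Applying $G_f$ to both sides and using $G_f\circ p=(\deg p)G_f$, we get
\[
   G_{\zeta t}\circ\alpha^p_t=G_t.
\]
Therefore $\phi_t:=(\alpha^g_t)^{-1}\circ\alpha^f_t$ preserves $G_t$, and
Lemma~\ref{lem:cartan} yields $\alpha^f_t=\alpha^g_t=:\alpha_t$.

Since $a\neq\zeta a$, we have $\alpha_t(z)\neq\zeta z$ near $(a,0)$. Fix a small
$t\neq0$. By \eqref{eq:deck}, the pairs $\bigl(z/t,\alpha_t(z)/(\zeta t)\bigr)$
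with $z$ near $a$ form a complex manifold of dimension $k$ contained in
$X_f\cap X_g$.
\end{proof}

\section{Factorization and the rigidity criterion}\label{sect:factor}

In this section $f\in\Poly^k_d$ is assumed to satisfy (R1).

\subsection{Factoring through \texorpdfstring{$f$}{f}}

\begin{lem}\label{lem:factor}
For $g\in\Scal_f$ of degree $e$, the following are equivalent:
\begin{enumerate}
\item $d$ divides $e$;
\item $\dim(X_f\cap X_g)=k$;
\item $g=uf$ for some $u\in\Scal_f$.
\end{enumerate}
\end{lem}

\begin{proof}
Proposition~\ref{prop:deck} gives $(1)\Rightarrow(2)$, and $(3)\Rightarrow(1)$
is clear. Assume (2). Since $X_f$ is irreducible of dimension $k$, we have
$X_f\subset X_g$; that is, $g$ is constant on the fibers of $f$. Hence $g=uf$
with $u:=\Lambda_fg$, a polynomial map by Lemma~\ref{lem:average}. As $f$ is
surjective, the identity $g=uf$ gives $\|u(y)\|\asymp\|y\|^{e/d}$ at infinity
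and $G_f\circ u=(e/d)G_f$. So $u$ is regular of degree $e/d$ and lies in
$\Scal_f$.
\end{proof}

For any $g\in\Scal_f$, the degree of $fg\in\Scal_f$ is divisible by $d$.
Applying Lemma~\ref{lem:factor} repeatedly, we find maps
$g=g_0,g_1,g_2,\ldots$ in $\Scal_f$, all of the same degree, such that
\begin{equation}\label{eq:chain}
   fg_n=g_{n+1}f,
   \qquad\text{and hence}\qquad
   f^ng=g_nf^n
   \qquad(n\geq0).
\end{equation}

\subsection{Affine symmetries}

\begin{lem}\label{lem:affine}
If $f$ also satisfies \textup{(R2)}, then the identity is the only element of
$\Scal_f$ of degree one.
\end{lem}

\begin{proof}
Let $g\in\Scal_f$ be affine. Each $g_n$ in \eqref{eq:chain} is affine and
preserves $\mu_f$, so it fixes $b_f$. Moreover, if $g_n$ fixes $x$, then
$g_{n+1}$ fixes $f(x)$. By induction, $g_n$ fixes
$b_f,f(b_f),\ldots,f^n(b_f)$. Thus (R2) gives $g_n=\id$ for large $n$.

If $g\neq\id$, take the last $n$ with $g_n\neq\id$. Then $fg_n=f$, so the graph
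of $g_n$ meets $X_f$ in dimension $k$. By (R1) it contains $X_f$, and the
fibers of $f$ have at most two points. This is absurd, since $d^k\geq4$.
\end{proof}

\subsection{Degrees not divisible by \texorpdfstring{$d$}{d}}

\begin{lem}\label{lem:ramification}
If $f$ also satisfies \textup{(R3)}, then $d$ divides the degree of every
$g\in\Scal_f$ with $\deg g\geq2$.
\end{lem}

\begin{proof}
Suppose that $g\in\Scal_f$ has degree $e\geq2$ with $d\nmid e$. Fix $n\geq1$
and put $p:=f^n$ and $q:=g_n$, so that $pg=qp$ by \eqref{eq:chain}. We will
show that $\deg V_p\leq2k$, contrary to (R3).

\smallskip
\textbf{Step 1: $g$ maps fibers of $p$ onto fibers of $p$.}
Suppose that $g(x)=g(x')$ for distinct $x,x'\in p^{-1}(y)$. If $j<n$ is the
last index with $f^j(x)\neq f^j(x')$, then \eqref{eq:chain} shows that
$(f^j(x),f^j(x'))\in X_f\cap X_{g_j}$. This set has dimension less than $k$ by
Lemma~\ref{lem:factor}. So, for general $y$, the map $g$ is injective on
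$p^{-1}(y)$, and counting points gives
\begin{equation}\label{eq:onto}
   g\bigl(p^{-1}(y)\bigr)=p^{-1}\bigl(q(y)\bigr).
\end{equation}
The fibers of the proper open map $p$ vary continuously, so \eqref{eq:onto}
holds for every $y\in\Cbb^k$.

Now let $y\notin V_p$ with $q(y)\in V_p$. By \eqref{eq:onto}, there is
$x\in p^{-1}(y)$ such that $g(x)$ is critical for $p$. Then $x$ is critical for
$pg=qp$ but not for $p$. Hence
\begin{equation}\label{eq:critical}
   \Jac q=0\quad\text{on}\quad q^{-1}(V_p)\setminus V_p.
\end{equation}

\smallskip
\textbf{Step 2: Counting ramification.}
Let $\Delta$ be a reduced equation of $V_p$. We claim that
\begin{equation}\label{eq:divides}
   \Delta\circ q\quad\text{divides}\quad\Delta\cdot(\Jac q)^2.
\end{equation}
Let $P$ be an irreducible factor of $\Delta\circ q$, of multiplicity $m$. Then
$P^{m-1}$ divides the left side of the chain rule identity
\[
   \nabla(\Delta\circ q)\,\adj(Dq)=(\Jac q)\cdot\bigl((\nabla\Delta)\circ q\bigr),
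\]
where $\adj$ denotes the adjugate matrix. The finite map $q$ sends $\{P=0\}$
onto a component of $V_p$, on which $\nabla\Delta\not\equiv0$. Therefore
$P^{m-1}$ divides $\Jac q$. In addition, $P$ divides $\Delta\cdot\Jac q$ by
\eqref{eq:critical}. This proves \eqref{eq:divides}.

Taking degrees gives $e\deg\Delta\leq\deg\Delta+2k(e-1)$, so
$\deg\Delta\leq2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $g\in\Scal_f$. If $\deg g=1$, then $g=\id$ by Lemma~\ref{lem:affine}.
Otherwise, Lemmas~\ref{lem:ramification} and~\ref{lem:factor} give $g=uf$ with
$u\in\Scal_f$ of smaller degree. By induction, $\Scal_f=\{f^n\mid n\geq0\}$,
and Corollary~\ref{cor:semigroup} finishes the proof.
\end{proof}

\section{Generic measure rigidity}\label{sect:generic}

We need Bertini's irreducibility theorem in the following form.

\begin{thm}[Bertini; see {\cite[Theorem~3.3.1]{Lazarsfeld}}]\label{thm:bertini}
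Let $Y$ be an irreducible complex variety, $\psi:Y\to\Pbb^M$ a morphism, and
$c<\dim\overline{\psi(Y)}$. Then $\psi^{-1}(L)$ is irreducible for a general
linear subspace $L\subset\Pbb^M$ of codimension $c$.
\end{thm}

We also note that $(f,x)\mapsto(f,f(x))$ is a finite surjective self-map of the
smooth variety $\Poly^k_d\times\Cbb^k$. The sum and the product of a regular
function over its fibers (the trace and the norm) are therefore regular, and
likewise for its iterates.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We check that each hypothesis of Theorem~\ref{thm:criterion} holds for general
$f\in\Poly^k_d$.

\smallskip
\textbf{(R1).}
Let $Y$ be the complement of the diagonal in $\Cbb^k\times\Cbb^k$. Consider the
morphism
\[
   \psi:Y\longrightarrow\Pbb^M,
   \qquad
   (x,y)\longmapsto[x^\beta-y^\beta]_{1\leq|\beta|\leq d},
\]
where $\beta$ runs over multi-indices. On the open set where $x_i\neq y_i$ for
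all $i$, the point $\psi(x,y)$ determines the direction of $x-y$ and the sums
$x_i+y_i=(x_i^2-y_i^2)/(x_i-y_i)$. Hence
$\dim\overline{\psi(Y)}\geq2k-1>k$. The nonconstant coefficients of the
components of $f$ define $k$ linear forms on $\Pbb^M$, which are general when
$f$ is. The preimage of their common zero set is $X_f$, so
Theorem~\ref{thm:bertini} applies.

\smallskip
\textbf{(R2).}
The map $\Lambda_f(\id)$ is constant by Lemma~\ref{lem:average}, and
integrating against $\mu_f$ shows that its value is $b_f$. Thus $b_f$ is the
center of mass of any fiber of $f$, and it is a regular function of $f$.
Affine independence of $b_f,f(b_f),\ldots,f^k(b_f)$ is therefore a Zariski open
condition. It holds for
\[
   f(z)=(z_k^d+1,z_1^d,\ldots,z_{k-1}^d).
\]
Indeed, the fibers of this map are invariant under multiplication by
$\exp(2\pi i/d)$, so $b_f=0$; and $f^j(0)=(1,\ldots,1,0,\ldots,0)$, with $j$
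ones, for $0\leq j\leq k$.

\smallskip
\textbf{(R3).}
The hypersurface $V_{f^3}$ is the zero set of the polynomial
\[
   N_f(y):=\prod_{f^3(x)=y}\Jac(f^3)(x),
\]
whose coefficients are regular functions of $f$. For
$f=(z_1^d+1,\ldots,z_k^d+1)$, it consists of the $3k$ hyperplanes $\{y_i=c\}$
with $c\in\{1,2,2^d+1\}$. Fix a line $\ell$ meeting their union in exactly $3k$
points. By Rouch\'e's theorem, for all nearby $f$ the polynomial $N_f|_\ell$ is
nonzero and has at least $3k$ distinct roots. This property is constructible
and holds on a nonempty Euclidean open set, so it holds for general $f$. It
implies $\deg V_{f^3}\geq3k$.

\smallskip
Let $\Ucal_{d,k}$ be the Zariski interior of the set of maps satisfying
(R1)--(R3). We have shown that it is nonempty, hence dense. The three
conditions are preserved when $\Aut(\Cbb/\Qbb)$ acts on the coefficients of
$f$; for (R2), this is because $b_f$ is the center of mass of a fiber. So
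$\Ucal_{d,k}$ is invariant under $\Aut(\Cbb/\Qbb)$, and is therefore defined
over $\Qbb$. Theorem~\ref{thm:criterion} applies to each of its points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BakerEremenko}
I.~N. Baker and A.~Eremenko, \emph{A problem on Julia sets},
Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{12} (1987), 229--236.

\bibitem{BGH}
M.~F. Barnsley, J.~S. Geronimo, and A.~N. Harrington, \emph{Orthogonal
polynomials associated with invariant measures on Julia sets},
Bull. Amer. Math. Soc. \textbf{7} (1982), 381--384.

\bibitem{Beardon}
A.~F. Beardon, \emph{Polynomials with identical Julia sets},
Complex Variables Theory Appl. \textbf{17} (1992), 195--200.

\bibitem{BJ}
E.~Bedford and M.~Jonsson, \emph{Dynamics of regular polynomial endomorphisms
of $\Cbb^k$}, Amer. J. Math. \textbf{122} (2000), 153--212.

\bibitem{BT}
E.~Bedford and B.~A. Taylor, \emph{Fine topology, \v{S}ilov boundary, and
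$(dd^c)^n$}, J. Funct. Anal. \textbf{72} (1987), 225--251.

\bibitem{BloomCalvi}
T.~Bloom and J.-P. Calvi, \emph{On multivariate minimal polynomials},
Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 417--431.

\bibitem{Dinh}
T.-C. Dinh, \emph{Ensembles d'unicit\'e pour les polyn\^omes},
Ergodic Theory Dynam. Systems \textbf{22} (2002), 171--186.

\bibitem{DNS}
T.-C. Dinh, V.-A. Nguy\^en, and N.~Sibony, \emph{Exponential estimates for
plurisubharmonic functions}, J. Differential Geom. \textbf{84} (2010),
465--488.

\bibitem{DS02}
T.-C. Dinh and N.~Sibony, \emph{Sur les endomorphismes holomorphes permutables
de $\Pbb^k$}, Math. Ann. \textbf{324} (2002), 33--70.

\bibitem{DSbook}
T.-C. Dinh and N.~Sibony, \emph{Dynamics in several complex variables:
endomorphisms of projective spaces and polynomial-like mappings}, in
Holomorphic dynamical systems, Springer, Berlin, 2010, 165--294.

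\bibitem{Eremenko}
A.~Eremenko, \emph{Some functional equations connected with the iteration of
rational functions}, Leningrad Math. J. \textbf{1} (1990), 905--919.

\bibitem{GL}
R.~M. Guralnick and R.~Lawther, \emph{Generic stabilizers in actions of simple
algebraic groups}, Mem. Amer. Math. Soc. \textbf{300} (2024), no.~1502.

\bibitem{Klimek}
M.~Klimek, \emph{Pluripotential theory}, Clarendon Press, Oxford, 1991.

\bibitem{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, Berlin,
2004.

\bibitem{Levin}
G.~M. Levin, \emph{Symmetries on the Julia set}, Math. Notes \textbf{48}
(1990), 1126--1131.

\bibitem{OPZ}
I.~V. Ostrovskii, F.~Pakovitch, and M.~G. Zaidenberg, \emph{A remark on complex
polynomials of least deviation}, Internat. Math. Res. Notices (1996), no.~14,
699--703.

\bibitem{Pak08}
F.~Pakovich, \emph{On polynomials sharing preimages of compact sets, and
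related questions}, Geom. Funct. Anal. \textbf{18} (2008), 163--183.

\bibitem{Pak25}
F.~Pakovich, \emph{On iterates of rational functions with maximal number of
critical values}, J. Anal. Math. \textbf{156} (2025), 213--251.

\bibitem{Pak26}
F.~Pakovich, \emph{Periodic curves for general endomorphisms of
$\mathbb{CP}^1\times\mathbb{CP}^1$}, arXiv:2506.09948.

\bibitem{Ritt}
J.~F. Ritt, \emph{Permutable rational functions}, Trans. Amer. Math. Soc.
\textbf{25} (1923), 399--448.

\bibitem{Ye}
H.~Ye, \emph{Rational functions with identical measure of maximal entropy},
Adv. Math. \textbf{268} (2015), 373--395.

\bibitem{Zhang}
Y.~Zhang, \emph{Measure rigidity for regular polynomial endomorphisms and
applications}, arXiv:2608.23749.

\bibitem{ZhangCentralizer}
Y.~Zhang, \emph{A general endomorphism of $\Pbb^k$ has trivial iterated
centralizer}, arXiv:2609.09858.

\end{thebibliography}

\end{document}
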